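\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\N}{{\mathbb Z}_{>0}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HVir}{\mathcal H}
\newcommand{\W}{\mathcal W}
\newcommand{\Lm}{\mathcal L^{-}}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\spn}{span}

\title{On Branching Rules from the Twisted Heisenberg--Virasoro Algebra to $W(2,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adamovi\'c and Radobolja showed that an irreducible highest weight module for the twisted Heisenberg--Virasoro algebra at level zero stays irreducible over $W(2,2)$ exactly when its highest weight is typical, and that otherwise it is a non-split extension of two irreducible modules. We give a short self-contained proof. It computes the coinvariants of the module for the negative part of $W(2,2)$, which reduces the problem to polynomials in one variable. The existence of cosingular vectors in Verma modules over $W(2,2)$, on which the original proof depends, becomes a corollary.
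\end{abstract}

\section{Introduction}

The Lie algebra $W(2,2)$ is an extension of the Virasoro algebra which arose in the work of W.~Zhang and C.~Dong \cite{ZD} on vertex operator algebras. The main difficulty of its highest weight theory is that Verma modules may contain cosingular (or subsingular) vectors. G.~Radobolja \cite{R} found a necessary condition for this and conjectured that it is sufficient. Sufficiency was addressed in \cite{JZ}, and a recursive construction of the cosingular vectors is given in \cite{JLPZ}. These results have recently been used to study tensor categories of $W(2,2)$-modules~\cite{APRY}.

The twisted Heisenberg--Virasoro algebra $\HVir$ at level zero has an easier highest weight theory, due to Y.~Billig \cite{B}. D.~Adamovi\'c and G.~Radobolja \cite{AR1} embedded the vertex algebra of $W(2,2)$ in that of $\HVir$. In this way the irreducible $\HVir$-module $L^{\HVir}(h,h_I)$ of central charge $(c_L,0,c_{L,I})$ and highest weight $(h,h_I)$ becomes a $W(2,2)$-module of central charge $(c_L,-24c_{L,I}^2)$. Put
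\begin{gather*}
h_{p,r}=\big(1-p^2\big)\frac{c_L-2}{24}+p(p-1)+p\frac{1-r}{2},\qquad h_W=h_I(h_I-2c_{L,I}).
\end{gather*}
The weights $(h_{p,r},(1\pm p)c_{L,I})$ with $p,r\in\N$ are called \emph{atypical}, and all other weights \emph{typical}. We shall give a new proof of the main theorem of \cite{AR2}.

\begin{Theorem}[\cite{AR2}]\label{main}
Let $c_{L,I}\neq0$.
\begin{enumerate}\itemsep=0pt
\item[$(1)$] The $W(2,2)$-module $L^{\HVir}(h,h_I)$ is irreducible if and only if $(h,h_I)$ is typical.
\item[$(2)$] If $(h,h_I)=(h_{p,r},(1\pm p)c_{L,I})$ with $p,r\in\N$, then $L^{\HVir}(h,h_I)$ is a non-split extension of the two irreducible highest weight modules $L^{W(2,2)}(h,h_W)$ and $L^{W(2,2)}(h+rp,h_W)$. The first of them is the submodule for the sign $-$, and the quotient for the sign $+$.
\end{enumerate}
\end{Theorem}

The proof in \cite{AR2} transfers to $L^{\HVir}(h,h_I)$ the structure theorem for Verma modules over $W(2,2)$, quoted from \cite{JZ,R}. Most of the work lies in that theorem. One has to find the possible leading terms of a cosingular vector, construct such a vector at level $rp$, and determine the quotient by it.

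Our proof needs none of these steps. We look for generators of the module instead of singular vectors. For $h_I=(1-p)c_{L,I}$, the Verma module over $\HVir$, taken modulo the images of all $L(-n)$ and $W(-n)$ with $n>0$, is the polynomial ring in one variable $I(-p)$. The maximal submodule then imposes the relations
\begin{gather*}
(h-h_{p,r})\,I(-p)^r=0,\qquad r\in\N .
\end{gather*}
So $L^{\HVir}(h,h_I)$ needs one generator in the typical case and two in the atypical case. Duality and a comparison of characters finish the proof. The only singular vector to be constructed is Billig's vector at level $p$.

In Section~\ref{review} we fix notation and recall Billig's theorem. We include its proof, so that the paper relies only on the PBW theorem. Theorem~\ref{main} is proved in Section~\ref{result}, where we also recover the cosingular vectors for $W(2,2)$. Two devices there come from earlier work: contragredient modules are used to exchange the two signs as in \cite{AR2}, and the triangular change of variables in Lemma~\ref{verma} is the idea behind \cite[Lemma~7.2]{AR1}. The new step is Proposition~\ref{key}.

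\section{Heisenberg--Virasoro modules at level zero and the action of $W(2,2)$}\label{review}

Fix $c_L\in\C$ and $c=c_{L,I}\neq0$. We replace central elements by their values, so an $\HVir$-module is a space with operators $L(n)$, $I(n)$, $n\in\Z$, such that
\begin{gather*}
[L(n),L(m)]=(n-m)L(n+m)+\delta_{n,-m}\frac{n^3-n}{12}c_L,\\
[L(n),I(m)]=-mI(n+m)-\delta_{n,-m}\big(n^2+n\big)c,\qquad [I(n),I(m)]=0.
\end{gather*}
On a highest weight module, the realization from \cite{AR1} is given by
\begin{gather}\label{W}
W(n)=\sum_{i\in\Z}I(i)I(n-i)-2c(n+1)I(n).
\end{gather}
A direct calculation gives the remaining defining relations of $W(2,2)$,
\begin{gather*}
[L(n),W(m)]=(n-m)W(n+m)+\delta_{n,-m}\frac{n^3-n}{12}c_W,\qquad [W(n),W(m)]=0,
\end{gather*}
with $c_W=-24c^2$. We shall use the subalgebras
\begin{gather*}
\HVir^{\pm}=\spn\{L(\pm n),I(\pm n)\},\qquad \W^-=\spn\{L(-n),W(-n)\},\qquad \Lm=\spn\{L(-n)\},
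\end{gather*}
where $n$ runs over $\N$. All modules below are graded by $L(0)$ with finite-dimensional weight spaces, and so are their submodules. Characters $\ch X=\operatorname{tr}_Xq^{L(0)}$ are compared coefficientwise. Both $U(\HVir^-)$ and $U(\W^-)$ are domains with graded dimension $\chi(q)=\prod_{k\geq1}(1-q^k)^{-2}$.

From now on we write
\begin{gather*}
h_I=(1-p)c,\qquad p\in\C .
\end{gather*}
Let $V=V^{\HVir}(h,h_I)$ be the Verma module, $J$ its maximal submodule, and $M=V/J=L^{\HVir}(h,h_I)$. The highest weight vector of $V$ or $M$ is denoted by $v$. A vector of weight $h+n$ has \emph{level} $n$. On $V$ we have
\begin{gather}\label{heis}
[I(n),L(-n)]=n(n-p)c,\qquad [L(n),I(-n)]=-n(n+p)c .
\end{gather}
Put $y_n=I(-n)$ and $A=\C[y_1,y_2,\dots]=\bigoplus_j A_j$, where $\deg y_n=n$. The operators $I(n)$, $n>0$, annihilate $Av$. Hence
\begin{gather}\label{der}
L(n)fv=-n(n+p)c\,\frac{\partial f}{\partial y_n}\,v\qquad\text{for } f\in\C[y_1,\dots,y_n],\ n>0.
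\end{gather}

The contragredient module $M^*$ is the graded dual of $M$, on which $L(n)$ and $I(n)$ act as the transposes of $L(-n)$ and $2c\delta_{n,0}-I(-n)$. By \eqref{W}, $W(n)$ then acts as the transpose of $W(-n)$, so $M^*$ is also the contragredient of $M$ over $W(2,2)$. The contragredient of an irreducible module is irreducible. Reading off highest weights, we get (cf.\ \cite{AR1,AR2})
\begin{gather}\label{dual}
L^{\HVir}(h,(1-p)c)^*\cong L^{\HVir}(h,(1+p)c),\qquad L^{W(2,2)}(h,h_W)^*\cong L^{W(2,2)}(h,h_W).
\end{gather}

Define Schur polynomials $S_j\in A_j$ by $S_0=1$ and $jcS_j=\sum_{i=1}^{j}y_iS_{j-i}$. The next theorem is Billig's, with the singular vector written as in \cite[Section~4]{AR1}. The proof is a condensed form of the arguments in those papers.

\begin{Theorem}[\cite{AR1,B}]\label{billig}
Let $p\in\N$. There is $a\in A_p$ such that
\begin{gather}\label{sing}
s=\sum_{j=0}^{p-1}L(j-p)S_jv+av
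\end{gather}
is a singular vector and $J=U(\HVir^-)s\cong V^{\HVir}(h+p,h_I)$. In particular, $\ch M=q^h(1-q^p)\chi(q)$.
\end{Theorem}

\begin{proof}
Filter $V$ by the number of factors from $\Lm$. The associated graded space is $A[x_1,x_2,\dots]$, where $x_n$ stands for $L(-n)$. Let $\bar u$ denote the leading term of $u\neq0$. We claim that
\begin{gather}\label{claim}
\text{$\bar u$ involves $x_p$ for every nonzero weight vector $u\in J$.}
\end{gather}
Take a counterexample $u$ of least level. Suppose that $\bar u$ involves some $x_n$, and choose $n$ maximal; then $n\neq p$. Every $I(k)$ with $k>0$ lowers the filtration degree, and $[I(n),L(-m)]=nI(n-m)$ is again such an operator for $m<n$. So by \eqref{heis} the vector $I(n)u$ has the nonzero leading term $n(n-p)c\,\partial\bar u/\partial x_n$, and is a counterexample of lower level. Therefore $u=fv$ with $f\in A$, and $f$ is not constant since $v\notin J$. If $y_n$ is the last variable occurring in $f$, then $L(n)u$ is a counterexample of lower level by \eqref{der}. This proves \eqref{claim}.

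For any $a\in A_p$, the vector \eqref{sing} is annihilated by all $I(n)$, $n>0$. This is clear for $n>p$, and for $0\leq k<p$ we have
\begin{gather*}
I(p-k)s=(p-k)\Big(\sum_{j<k}y_{k-j}S_j-kcS_k\Big)v=0.
\end{gather*}
So $s\in J$ if and only if $L(\lambda_1)\cdots L(\lambda_l)s=0$ in $\C v$ for every partition $\lambda$ of $p$. These are $\dim A_p$ linear equations for $a\in A_p$. The homogeneous system has only the zero solution, because $J\cap Av=0$ by \eqref{claim}. Hence we can choose $a$ so that $s\in J$. By \eqref{claim}, $J$ vanishes below level~$p$, so $s$ is singular.

The quotient $V/U(\HVir^-)s$ has character $q^h(1-q^p)\chi(q)$. This is also the character of the span of the PBW monomials without the factor $L(-p)$, and that span meets $J$ trivially by \eqref{claim}. Thus $J=U(\HVir^-)s$.
\end{proof}

We shall need only one coefficient of $a$.

\begin{Lemma}\label{coef}
The coefficient of $y_p$ in $a$ is $\beta=(h-h_{p,1})/(pc)$.
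\end{Lemma}

\begin{proof}
Let $0<j<p$. The coefficient of $y_j$ in $S_j$ is $1/(jc)$, so \eqref{der} gives
\begin{gather*}
L(p)L(j-p)S_jv=(2p-j)L(j)S_jv=-(2p-j)(p+j)v,\qquad L(p)av=-2p^2c\beta v .
\end{gather*}
The equation $L(p)s=0$ therefore reads
\begin{gather*}
2p^2c\beta=2ph+\frac{p^3-p}{12}c_L-\sum_{j=1}^{p-1}(2p-j)(p+j).
\end{gather*}
The sum equals $2p^2(p-1)+(p^3-p)/6$, so the right side is $2p(h-h_{p,1})$.
\end{proof}

\begin{Remark}
The value of $\beta$ agrees with the complete formula for $s$ obtained by free field methods in \cite{AR3}. The same sum occurs in the proof of the necessary condition in \cite{R}.
\end{Remark}

\section{Coinvariants and irreducible highest weight modules}\label{result}

For a highest weight $\HVir$-module $X$, consider the graded space of coinvariants
\begin{gather*}
C(X)=X/\W^-X .
\end{gather*}
By induction on the level, a set of weight vectors generates $X$ over $U(\W^-)$ if and only if its image spans $C(X)$.

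Formula \eqref{W} shows that $W(0)$ acts on $Av$ as the scalar $h_W$, and that $W(-n)$, $n>0$, acts on $Av$ as multiplication by
\begin{gather}\label{w}
w_n=2c(n-p)y_n+\sum_{i=1}^{n-1}y_iy_{n-i}.
\end{gather}
Let $\fa$ be the ideal of $A$ generated by all $w_n$.

\begin{Lemma}\label{verma}
The map $f\mapsto fv$ induces an isomorphism $A/\fa\cong C(V)$. Moreover:
\begin{enumerate}\itemsep=0pt
\item[$(i)$] If $p\notin\N$, then $A/\fa=\C$, and so $V=U(\W^-)v$.
\item[$(ii)$] If $p\in\N$, then $w_p=F(w_1,\dots,w_{p-1})$ for a polynomial $F$ of weighted degree $p$. The quotient $A/\fa$ is the polynomial ring $\C[y_p]$, and in it
\begin{gather}\label{rel}
y_1=\dots=y_{p-1}=0,\qquad y_{2p}=-\frac{y_p^2}{2pc}.
\end{gather}
\end{enumerate}
\end{Lemma}

\begin{proof}
By the PBW theorem, $V=U(\Lm)Av=\Lm V\oplus Av$. The span $\mathcal K$ of the $W(-n)$, $n>0$, satisfies $[\Lm,\mathcal K]\subset\mathcal K$. Hence $\mathcal KV=U(\Lm)\mathcal KAv=U(\Lm)\fa v$, and $\W^-V=\Lm V\oplus\fa v$. This gives the isomorphism.

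The substitution \eqref{w} is triangular, so in the list of free generators $y_1,y_2,\dots$ of $A$ we may replace $y_n$ by $w_n$ for all $n\neq p$. This proves $(i)$. If $p\in\N$, then $w_p$ lies in $\C[y_1,\dots,y_{p-1}]=\C[w_1,\dots,w_{p-1}]$ and is homogeneous of degree $p$. This gives a homogeneous $F$ (with $F=0$ for $p=1$). So $\fa$ is generated by the $w_n$ with $n\neq p$, and $A/\fa=\C[y_p]$. The first relations in \eqref{rel} hold for reasons of degree, and the last one is $w_{2p}=0$.
\end{proof}

\begin{Proposition}\label{key}
Let $p\in\N$. Then
\begin{gather*}
C(M)\cong\C[y_p]\big/\spn\big\{(h-h_{p,r})\,y_p^r \,\big|\, r\in\N\big\}.
\end{gather*}
Thus a basis of $C(M)$ is given by $v$ if $(h,h_I)$ is typical, and by $v$ and $y_p^rv$ if $h=h_{p,r}$, $r\in\N$.
\end{Proposition}

\begin{proof}
The space $C(M)$ is the quotient of $C(V)=\C[y_p]$ by the image of $C(J)$. By Lemma~\ref{verma}, applied to the Verma module $J$, the vectors $y_p^ks$, $k\geq0$, span $C(J)$. In $y_p^ks$ we move each $L(j-p)$ to the left, using $[y_p,L(j-p)]=-p\,y_{2p-j}$. We get
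\begin{gather*}
y_p^ks\equiv\Big(a\,y_p^k-kp\,y_p^{k-1}\sum_{j=0}^{p-1}y_{2p-j}S_j\Big)v \pmod{\Lm V}.
\end{gather*}
By \eqref{rel}, in $A/\fa$ we have $a=\beta y_p$ and $S_j=0$ for $0<j<p$. By \eqref{rel} and Lemma~\ref{coef}, the image of $y_p^ks$ is therefore
\begin{gather*}
\beta y_p^{k+1}-kp\,y_p^{k-1}y_{2p}=\Big(\frac{h-h_{p,1}}{pc}+\frac{k}{2c}\Big)y_p^{k+1}=\frac{h-h_{p,k+1}}{pc}\,y_p^{k+1}.
\end{gather*}
The last assertion follows because the numbers $h_{p,r}$, $r\in\N$, are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Passing to contragredients preserves irreducibility and reverses non-split extensions. By \eqref{dual} we may therefore assume that $-p\notin\N$.

Then Lemma~\ref{verma}$(i)$, applied with $-p$ in place of $p$, shows that $M^*$ is generated over $W(2,2)$ by its highest weight vector $v^*$. If a $W(2,2)$-submodule $X\subset M$ does not contain $v$, then its annihilator in $M^*$ is a submodule containing $v^*$, and so $X=0$. Hence the submodule
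\begin{gather*}
N=U(\W^-)v
\end{gather*}
is contained in every nonzero $W(2,2)$-submodule of $M$. In particular $N\cong L^{W(2,2)}(h,h_W)$.

$(1)$ The module $M$ is irreducible if and only if $M=N$, that is, if and only if $v$ spans $C(M)$. By Lemma~\ref{verma}$(i)$ and Proposition~\ref{key}, this happens exactly for typical weights.

$(2)$ Let $h=h_{p,r}$ with $p,r\in\N$. By Proposition~\ref{key}, $M/N$ is nonzero and is generated over $U(\W^-)$ by the image $u$ of $y_p^rv$. So it is a highest weight module of highest weight $(h+rp,h_W)$. By Lemma~\ref{verma}$(ii)$, the nonzero element
\begin{gather*}
W(-p)-F\big(W(-1),\dots,W(1-p)\big)\in U(\W^-)
\end{gather*}
of degree $p$ annihilates $Av$, and hence $u$. Since $U(\W^-)$ is a domain, this and Theorem~\ref{billig} give
\begin{gather*}
\ch M/N\leq q^{h+rp}\big(1-q^p\big)\chi(q)=\ch L^{\HVir}(h+rp,h_I).
\end{gather*}
But $h+rp=h_{p,-r}$, so the weight $(h+rp,h_I)$ is typical. By part $(1)$, $L^{\HVir}(h+rp,h_I)$ is isomorphic to $L^{W(2,2)}(h+rp,h_W)$, which is a quotient of $M/N$. The inequality now forces $M/N\cong L^{W(2,2)}(h+rp,h_W)$. The extension does not split, because every nonzero submodule of $M$ contains $N$.
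\end{proof}

\begin{Example}
Let $p=1$. Then $s=\big(L(-1)+\frac hc y_1\big)v$ and $w_1=0$. Level one of $M$ is spanned by $y_1v$, which lies in $\W^-M$ unless $h=0=h_{1,1}$. Level two has the basis $L(-2)v$, $y_2v$, $y_1^2v$, and its intersection with $\W^-M$ is spanned by
\begin{gather*}
L(-2)v,\qquad W(-2)v=\big(2cy_2+y_1^2\big)v,\qquad L(-1)y_1v=\Big(y_2-\frac hc y_1^2\Big)v .
\end{gather*}
These vectors are dependent exactly when $h=-\frac12=h_{1,2}$.
\end{Example}

We close by deducing the criterion for cosingular vectors which was the starting point of~\cite{AR2}.

\begin{Corollary}[\cite{JLPZ,JZ,R}]
Let $c_W\neq0$, $p\in\N$ and $h_W=\frac{1-p^2}{24}c_W$. The Verma module $V^{W(2,2)}(h,h_W)$ has a singular vector $u'$ at level $p$ such that the quotient by $U(\W^-)u'$ is reducible if and only if $h=h_{p,r}$ for some $r\in\N$. In that case the quotient has a singular vector at level $rp$, and
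\begin{gather*}
\ch L^{W(2,2)}(h,h_W)=q^h\big(1-q^p\big)\big(1-q^{rp}\big)\chi(q).
\end{gather*}
\end{Corollary}

\begin{proof}
Choose $c$ with $c_W=-24c^2$. By Lemma~\ref{verma}$(i)$ and equality of characters, $V^{\HVir}(h,(1+p)c)$ is isomorphic to $V^{W(2,2)}(h,h_W)$. By \eqref{dual} and Theorem~\ref{billig}, its maximal $\HVir$-submodule has character $q^{h+p}\chi(q)$. This submodule is therefore a Verma module over $\HVir$, generated by a vector $u'$ at level $p$. It equals $U(\W^-)u'$ by Lemma~\ref{verma}$(i)$. So the quotient in question is $L^{\HVir}(h,(1+p)c)$, and the assertions follow from Theorems~\ref{main} and~\ref{billig}.
\end{proof}

\end{document}
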